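\documentclass[10pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\JS{\mathcal{Z}}
\def\cE{\mathcal{E}}
\newcommand{\sph}[1]{C(\S^{2n-1}_{#1})}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\spec}{sp}

\theoremstyle{definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{ques}[equation]{Question}

\title{Sharp Borsuk-Ulam Theorems for Natsume-Olsen Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

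\begin{document}
\maketitle

\begin{abstract}
Passer proved that a unital homomorphism between Natsume-Olsen spheres of equal dimension, equivariant for a free rotation of order $k$, has degree in $1+k\Z$. We ask which degrees occur. In every dimension, if the codomain has at least one irrational parameter, then either all of $1+k\Z$ occurs or no equivariant homomorphism exists. The first alternative holds whenever the domain shares the rational parameters of the codomain. For rational codomains we prove further restrictions. We find the exact set of degrees for all pairs of $3$-spheres, and for all codomains in all dimensions when the domain is commutative. For H\"older continuous equivariant endomorphisms of an irrational $3$-sphere, with exponent above $1/3$, the degree must be $\pm1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In its strongest classical form, the Borsuk-Ulam theorem is an exact statement: an integer is the degree of an odd self-map of a sphere if and only if it is odd. Likewise, the degrees of the self-maps of $\S^{2n-1}$ which commute with a free rotation of order $k$ are exactly the elements of $1+k\Z$. This paper concerns the corresponding exact statement for noncommutative spheres.

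Throughout, $n\geq2$ and $k\geq 2$. A \textit{parameter matrix} is a self-adjoint $n\times n$ matrix $\rho$ with entries in the circle $\T$ and ones on the diagonal. The sphere $\sph\rho$ of T. Natsume and C. L. Olsen \cite{na97} is the universal unital $C^*$-algebra on normal generators $z_1,\ldots,z_n$ with
\[
z_jz_i=\rho_{ij}z_iz_j,\qquad z_1z_1^*+\cdots+z_nz_n^*=1.
\]
The matrix $\mathbf 1$ whose entries are all $1$ gives the commutative sphere. The group $K_1(\sph\rho)\cong\Z$ has a standard generator, so every unital $*$-homomorphism $\Phi:\sph\rho\to\sph\omega$ has a degree. Fix primitive $k$th roots of unity $\alpha_1,\ldots,\alpha_n$, let $R$ denote the rotation $z_j\mapsto\alpha_jz_j$ on each sphere, and put
\[
\Deg_R(\rho,\omega)=\{\deg\Phi\ :\ \Phi:\sph\rho\to\sph\omega \textrm{ is unital and } \Phi\circ R=R\circ\Phi\}.
\]
Our starting point is the main theorem of B. Passer in \cite{pa16}.

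\begin{thm}[\cite{pa16}, Corollary 4.12]\label{thm:passer}
For all $\rho$ and $\omega$, $\Deg_R(\rho,\omega)\subseteq1+k\Z$.
\end{thm}

Later work extended this theorem to other algebras and other actions. Passer treated even spheres with an anticommuting generator in \cite{pa17}, and joins in \cite{pa18}. A. Chirvasitu and Passer allowed non-primitive rotations on the domain in \cite[Theorem 3.18]{ch19}, where they showed that any two equivariant homomorphisms have congruent degrees. As their Remark 3.20 notes, to go further one needs an example of an equivariant homomorphism. In \cite[Section 4]{ch24} they obtained additional obstructions when the domain is commutative and the codomain has rational parameters.

We will see that the size of $\Deg_R(\rho,\omega)$ depends on the arithmetic of $\omega$. Call a parameter matrix \textit{rational} if all its entries are roots of unity, and \textit{totally irrational} if no off-diagonal entry is a root of unity. Our first result, proved in section \ref{sec:converse}, is a converse to Theorem \ref{thm:passer}.

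\begin{thm}\label{thm:irr}
Suppose $\omega$ is not rational.
\begin{enumerate}
\item For every $\rho$, the set $\Deg_R(\rho,\omega)$ is either empty or equal to $1+k\Z$.
\item If $\rho_{ij}=\omega_{ij}$ whenever $\omega_{ij}$ is a root of unity, then $\Deg_R(\rho,\omega)=1+k\Z$. In particular, this holds for $\rho=\omega$.
\item $\Deg_R(\rho,\omega)=1+k\Z$ for every $\rho$ if and only if $\omega$ is totally irrational.
\end{enumerate}
\end{thm}

Thus, for almost every $\omega$, all spheres of the same dimension map equivariantly to $\sph\omega$, with every degree in $1+k\Z$. No relation between $\rho$ and $\omega$ is needed. This is unlike the situation for quantum tori, where the range of the trace on $K_0$ is an obstruction.

For rational codomains, the conclusion of Theorem \ref{thm:passer} can instead be strengthened. If $\omega$ is rational, let $D(\omega)$ be the common dimension of the irreducible representations of the quantum torus $A_\omega$. The next two results are proved in section \ref{sec:rational}.

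\begin{thm}\label{thm:rat}
Suppose $\omega$ is rational and $\Phi:\sph\rho\to\sph\omega$ is a unital $*$-homomorphism of degree $d\neq0$, for example an equivariant one. Then $\rho$ is rational, $D(\rho)\leq D(\omega)$, and $D(\omega)$ divides $d\,D(\rho)$.
\end{thm}

\begin{thm}\label{thm:comm}
If some entry of $\omega$ is a root of unity whose order is not prime to $k$, then $\Deg_R(\mathbf 1,\omega)$ is empty. Otherwise,
\[
\Deg_R(\mathbf 1,\omega)=\begin{cases}(1+k\Z)\cap D(\omega)\Z, & \omega\textrm{ rational},\\ 1+k\Z,&\omega\textrm{ not rational}.\end{cases}
\]
\end{thm}

The first sentence of Theorem \ref{thm:comm} is an obstruction of the kind studied in \cite{ch24}, and we claim no novelty for it. Together, the three theorems identify the codomains for which Passer's congruence cannot be improved.

\begin{cor}
Fix $\omega$. The set $\Deg_R(\rho,\omega)$ is empty or equal to $1+k\Z$ for all $\rho$, $k$, and $R$ if and only if $\omega=\mathbf 1$ or $\omega$ is not rational.
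\end{cor}

In dimension three we solve the problem for all parameters. Here we identify a parameter matrix with its entry in position $(1,2)$.

\begin{thm}\label{thm:three}
Let $n=2$. If $\omega$ is not a root of unity, then $\Deg_R(\rho,\omega)=1+k\Z$. If $\omega$ has finite order $q$ and $\rho$ has finite order $p\leq q$, then
\[
\Deg_R(\rho,\omega)=\big\{d\in1+k\Z\ :\ \omega^d\in\{1,\rho,\overline\rho\}\big\}.
\]
In all other cases $\Deg_R(\rho,\omega)$ is empty.
\end{thm}

For example, if $\rho=\omega=e^{2\pi i/5}$, the antipodally equivariant endomorphisms have exactly the degrees congruent to $1$, $5$, or $9$ modulo $10$. The new restriction comes from a determinant, and it survives at irrational parameters under a mild regularity assumption. In particular, a H\"older equivariant endomorphism of an irrational $3$-sphere, with exponent above $1/3$, has degree $\pm1$ (Corollary \ref{cor:holder}). The homomorphisms in Theorem \ref{thm:irr} therefore cannot be smooth in general. We build them in sections \ref{sec:JS} and \ref{sec:converse} from the classification of embeddings by J. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis, and S. White \cite{ca23}.

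Two cases remain open when $n\geq3$. If both matrices are rational and $\rho\neq\mathbf 1$, we have necessary conditions but no general formula. If $\omega$ is neither rational nor totally irrational, we do not decide for every $\rho$ which alternative in Theorem \ref{thm:irr}(1) holds.

\section{Natsume-Olsen Spheres}\label{sec:setup}

All homomorphisms preserve adjoints, and those between unital algebras are unital. The space $\Hom(A,B)$ has the point-norm topology, and a character $\chi$ of $A$ is identified with $\chi(\cdot)1_B$. Traces are extended to matrices by summing over the diagonal.

The quantum torus $A_\rho$ has unitary generators $U_j$ with $U_jU_i=\rho_{ij}U_iU_j$, and a canonical faithful trace $\tau$. We write $W_j$ for the generators of $A_\omega$. Let $\S_+$ be the set of unit vectors $t\in\R^n$ with nonnegative coordinates. By \cite[Theorem 2.5]{na97},
\begin{equation}\label{eq:polar}
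\sph\rho=\{f\in C(\S_+,A_\rho): f(t)\in C^*(U_j:t_j\neq0)\textrm{ for all }t\},\qquad z_j(t)=t_jU_j.
\end{equation}
The rotation $R$ acts pointwise by $U_j\mapsto\alpha_jU_j$, and it acts trivially on $K_1$. Let $J_\rho$ be the ideal of functions which vanish when $t_1\cdots t_n=0$. The generator of $K_1(\sph\rho)$ is represented by a unitary matrix $Z_\rho$ of $*$-monomials whose coefficients are continuous in $\rho$ \cite[Section 3]{pa16}.

More generally, let $\T^m$ act on a compact metrizable space $M$, and let $\mu$ be an $m\times m$ parameter matrix. The Rieffel deformation $C(M)_\mu$ is the closed span in $C(M)\otimes A_\mu$ of the elements $f\otimes U_1^{v_1}\cdots U_m^{v_m}$, where $f$ has weight $v\in\Z^m$ (see \cite{co02,sa11}). It is the fixed point algebra of a compact group acting on a nuclear algebra, so it is nuclear. The sphere $\sph\rho$ is the example generated by the elements $z_j\otimes U_j$.

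\begin{thm}[\cite{sa11}, Theorem 4.6; \cite{pa16}, Section 3]\label{thm:nat}
Write $\mu_{ij}=e^{2\pi i\theta_{ij}}$ with $\theta$ real and antisymmetric. The deformations by $s\theta$, $0\leq s\leq1$, form a continuous field whose evaluation maps are $KK$-equivalences. The resulting isomorphism $K_*(C(M))\cong K_*(C(M)_\mu)$ is natural for equivariant maps.
\end{thm}

In particular, $C(M)_\mu$ satisfies the universal coefficient theorem (UCT). For spheres, the isomorphism sends $[Z_{\mathbf 1}]$ to $[Z_\rho]$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item The map $K_1(J_\rho)\to K_1(\sph\rho)$ is onto.
\item Suppose $\pi$ is a permutation, $a_1,\ldots,a_n$ are nonzero integers, and $\rho_{ij}=\omega_{\pi(i)\pi(j)}^{a_ia_j}$. Then the \textit{monomial map} $\sph\rho\to\sph\omega$ given by $z_j\mapsto t_{\pi(j)}W_{\pi(j)}^{a_j}$ has degree $a_1\cdots a_n$.
\item The inclusion $\sph\rho\subset C(\S^{2n-1})\otimes A_\rho$ sends $[Z_\rho]$ to $[Z_{\mathbf 1}\otimes1]$.
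\end{enumerate}
\end{lem}
\begin{proof}
Theorem \ref{thm:nat} reduces each claim to the commutative case. In (1), the quotient by $J_\rho$ deforms a proper closed subset of $\S^{2n-1}$, on which $[Z_{\mathbf 1}]$ vanishes. The map in (2) deforms a self-map of the sphere of degree $a_1\cdots a_n$. The map in (3) deforms the action map $\S^{2n-1}\times\T^n\to\S^{2n-1}$, where $\T^n$ acts only on the second factor of the product. As $H^{2n-1}(\T^n)=0$, the action map agrees with the first projection on cohomology. The two maps then agree on $K^1$, because the groups are torsion-free.
\end{proof}

\section{Embeddings into the Jiang-Su Algebra}\label{sec:JS}

This section extracts the tools we need from classification theory. The Jiang-Su algebra $\JS$ \cite{ji99} is simple and nuclear, has a unique trace $\tau$, and has the $K$-theory of $\C$. Moreover, $\JS\cong\JS\otimes\JS\cong\JS^{\otimes\infty}$. It has stable rank one and strict comparison, and it contains a self-adjoint element which is uniformly distributed on $[-\frac12,\frac12]$ \cite{ro04}. The unitary groups of matrix algebras over $\JS$ are connected. On them, the de la Harpe-Skandalis determinant \cite{ha84} is the continuous homomorphism
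\[
\Det(e^{2\pi ih_1}\cdots e^{2\pi ih_l})=\tau(h_1)+\cdots+\tau(h_l)\in\R/\Z .
\]
We write $B_\infty=\ell^\infty(B)/c_0(B)$. For $x\in B_\infty$, $(x_m)$ denotes a representing sequence, taken to consist of unitaries if $x$ is unitary.

The \textit{total invariant} of \cite{ca23} consists of $K$-theory (also with coefficients), traces, and the Hausdorffized algebraic $K_1$-group, together with their natural pairings. The last group is an extension of $K_1$ by the continuous affine functions on the trace space modulo the closure of the image of $K_0$ \cite{th95}.

\begin{thm}[\cite{ca23}, Theorems B and 1.1, for the codomain $\JS$]\label{thm:class}
Let $P$ be unital, separable, and nuclear, and suppose it satisfies the UCT. Every morphism from the total invariant of $P$ to that of $\JS$ which pulls $\tau$ back to a faithful trace is induced by an embedding. Two full homomorphisms $P\to\JS_\infty$ with the same total invariant are unitarily equivalent.
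\end{thm}

Call such an algebra $P$ \textit{admissible} if, in addition, its $K$-groups are free and finitely generated. For admissible $P$, fix unitary matrices $u_1,\ldots,u_r$ which give a basis of $K_1(P)$.

\begin{cor}\label{cor:class}
Let $P$ be admissible, and let $\sigma$ be a faithful tracial state on $P$ which takes integer values on $K_0(P)$.
\begin{enumerate}
\item There is an embedding $\phi:P\to\JS$ with $\tau\circ\phi=\sigma$ and with any prescribed values of $\Det\phi(u_i)$.
\item Suppose $\phi,\psi:P\to\JS_\infty$ are homomorphisms such that $\tau(\phi(a)_m)$ and $\tau(\psi(a)_m)$ tend to $\sigma(a)$ for all $a$, and $\Det\phi(u_i)_m-\Det\psi(u_i)_m\to0$ for all $i$. Then $\phi$ and $\psi$ are unitarily equivalent.
\end{enumerate}
\end{cor}
\begin{proof}
Since $K_*(P)$ is free, the maps on $K$-theory with coefficients are determined by the maps on $K_*$ and impose no further compatibility conditions. Also, the $u_i$ split the extension describing algebraic $K_1$. The data in (1) thus define a morphism of total invariants, which proves (1).

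For (2), every trace on $\JS_\infty$ vanishes on $x$ if $\tau(x_m)\to0$, by \cite[Theorem 8]{oz13}. So every trace pulls back to $\sigma$ under both maps, and both maps are full by strict comparison. They agree on $K_0$, because projections over $\JS$ are classified by their integer traces.

It remains to show that $x=\phi(u_i)\psi(u_i)^*$ is trivial in algebraic $K_1$. After multiplying by scalars tending to $1$, we may assume $\Det x_m=0$. Then $x_m$ lies in the closed commutator subgroup \cite{th95}. By the main theorem of \cite{li14}, such a unitary over $\JS$ is a limit of exponentials $e^{2\pi ih}$ with $h=h^*$ and $\|h\|\leq1$. Hence $x=e^{2\pi ih}$, where $\tau(h_m)$ differs from a bounded sequence of integers by a null sequence. The affine function defined by $h$ therefore comes from $K_0(\JS_\infty)$, as required.
\end{proof}

We next turn approximate uniqueness into homotopies. The claim in the following proof plays the role of the basic homotopy lemma of classification theory; compare \cite[Section 5]{ma11}.

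\begin{prop}\label{prop:paths}
Let $P$ be admissible. Any two embeddings $P\to\JS$ which agree on $K_0$ are homotopic. Moreover, each embedding is the base point of a loop of embeddings $\phi_s$ for which the loops $\Det\phi_s(u_i)$ have any prescribed winding numbers.
\end{prop}
\begin{proof}
Fix the map on $K_0$, and let $\cE$ be the space of embeddings which induce it. Limits of isometries are isometries, so $\cE$ is completely metrizable. Let $\mathcal T$ be the convex set of faithful tracial states which induce this map $K_0(P)\to\Z$, and define
\[
\Inv:\cE\to\mathcal T\times(\R/\Z)^r,\qquad \phi\mapsto\big(\tau\circ\phi,(\Det\phi(u_i))_i\big).
\]
This map is continuous, and it is onto by Corollary \ref{cor:class}(1). By Corollary \ref{cor:class}(2), if $\Inv(\phi_m)\to\Inv(\phi)$, then unitary conjugates of the $\phi_m$ converge to $\phi$. So $\Inv$ is open, and each fiber is the closure of a unitary orbit. In particular, the fibers are connected.

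\medskip\noindent\textit{Claim.} Each open neighborhood $O$ of $\phi\in\cE$ contains an open neighborhood $O'$ such that no relatively clopen subset of $O$ separates two points of $O'$ with the same invariant.

\medskip
If not, there are $\psi_m\to\phi$ and unitaries $w_m$ such that $\Ad w_m\circ\psi_m\to\phi$, and such that a clopen subset of $O$ separates $\psi_m$ from $\Ad w_m\circ\psi_m$. The unitary $w=(w_m)\in\JS_\infty$ commutes with $\phi(P)$. Let $\phi_w:P\otimes C(\T)\to\JS_\infty$ extend $\phi$ by sending the generator $z$ of $C(\T)$ to $w$. The class $[1]$ is primitive, so $K_0(P)$ has a basis consisting of classes of projections $p_j$. The unitaries $u_i\otimes1$ and $v_j=p_j\otimes z+(1-p_j)\otimes1$ give a basis of $K_1(P\otimes C(\T))$.

We first arrange that $\Det\phi_w(v_j)_m\to0$. Let $\nu$ be normalized Lebesgue measure on $\T$. Choose embeddings $\Lambda_m:P\otimes C(\T)\to\JS$ with trace $(\tau\circ\psi_m)\otimes\nu$ and with
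\[
\Det\Lambda_m(u_i\otimes1)=\Det\psi_m(u_i),\qquad \Det\Lambda_m(v_j)=-\Det\phi_w(v_j)_m.
\]
After a conjugation, $\Lambda_m|_P$ is as close to $\psi_m$ as we wish. Replace $\psi_m$ by $\Lambda_m|_P$ and $w_m$ by $w_m\Lambda_m(1\otimes z)$. This preserves the convergence and the separation, and it has the desired effect on determinants.

Now use $\JS\cong\JS^{\otimes\infty}$. By placing an element uniformly distributed on $[-\frac12,\frac12]$ in sufficiently distant tensor factors, we get a self-adjoint $h\in\JS_\infty$ which commutes with $\phi(P)$ and $w$, and which is asymptotically independent of them for the trace. Put $v=e^{2\pi ih}$. Both $\phi_v$ and $\phi_{wv}$ have limiting trace $(\tau\circ\phi)\otimes\nu$. They agree on $P$, and their determinants on $v_j$ tend to zero, since $\tau(\phi(p_j)h_m)\to0$. Corollary \ref{cor:class}(2) gives a unitary $y$ which commutes with $\phi(P)$ and satisfies $wv=yvy^*$. Thus
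\[
w=e^{2\pi i\,yhy^*}e^{-2\pi ih}.
\]
Lifting the exponents, we obtain paths of unitaries from $1$ to $w_m$ which commute asymptotically with $\phi(P)$, uniformly along the paths. For large $m$, conjugation by such a path joins $\psi_m$ to $\Ad w_m\circ\psi_m$ inside $O$. This contradiction proves the claim.

Choose a connected neighborhood $V$ of $\Inv(\phi)$ inside $\Inv(O')$. If $S$ is clopen in $O$, then $\Inv(O'\cap S)$ and $\Inv(O'\setminus S)$ are disjoint open sets, so one of them contains $V$. Hence $O'\cap\Inv^{-1}(V)$ lies in one quasi-component of $O$. The quasi-components of every open subset of $\cE$ are therefore open. An open quasi-component is connected, so $\cE$ is locally connected.

Finally, consider the covering space
\[
\widetilde\cE=\{(\phi,c)\in\cE\times\R^r: c_i+\Z=\Det\phi(u_i)\textrm{ for all }i\}.
\]
It maps openly onto the connected space $\mathcal T\times\R^r$ with connected fibers, so it is connected. A connected, locally connected, complete metric space is path connected, by the Mazurkiewicz-Moore-Menger theorem \cite[Section 50]{ku68}. Paths in $\widetilde\cE$ give both conclusions.
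\end{proof}

\begin{lem}\label{lem:null}
Let $A$ be a quantum torus, $M$ a compact connected manifold, and $P\subset C(M,A)$ a unital $C^*$-subalgebra. Suppose $\ev_x(P)\cong C(\T^m)$ for some $x\in M$. Then every character $\chi$ of $P$ which factors through $\ev_x$ is homotopic in $\Hom(P,\JS)$ to an embedding.
\end{lem}
\begin{proof}
Choose coordinate unitaries $y_1,\ldots,y_m$ for $\ev_x(P)$ on which $\chi$ takes the value $1$. The assignment
\[
y_j\mapsto1\otimes\cdots\otimes\diag(y_j,y_j^*)\otimes\cdots\otimes1\in M_2^{\otimes m}\otimes\ev_x(P)
\]
is homotopic to $y_j\mapsto1$, since each $\diag(y_j,y_j^*)$ can be contracted within its own matrix factor. Composing with $\ev_x$, we get a diagonal homomorphism on $P$ which is homotopic to $\chi$ and has first entry $\ev_x$. Take a continuous surjection $c:[0,1]\to M$ with $c(0)=x$, and replace the first entry by $a\mapsto a\circ c$. The result is an embedding of $P$ into $B=M_{2^m}(C([0,1],A))$, still homotopic to $\chi$.

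This homotopy embeds $P$ in $B'=\{f\in C([0,1],B):f(0)\in\C\}$, and contracting $B'$ to $\C$ deforms the embedding to $\chi$. The algebra $B'$ is separable, nuclear, and homotopy equivalent to $\C$, and it has a faithful trace. It embeds in $\JS$ by Corollary \ref{cor:class}(1).
\end{proof}

\begin{cor}\label{cor:loop}
For each character $\chi$ of $\sph\rho$, there is a homomorphism $\ker\chi\to C_0(0,1)\otimes\JS$ which induces an isomorphism on $K_1$.
\end{cor}
\begin{proof}
The generators on which $\chi$ is nonzero commute, so $\chi$ is homotopic to a character which is nonzero on a single generator. Lemma \ref{lem:null} applies to that character, with $x$ a standard basis vector of $\C^n$. So there is a path from $\chi$ to an embedding. Proposition \ref{prop:paths} now gives a loop $\phi_s$, based at $\chi$, along which $\Det\phi_s(Z_\rho)$ winds once. Restrict the loop to $\ker\chi$. The winding number of $\Det$ is the Bott isomorphism $K_1(C_0(0,1)\otimes\JS)\cong\Z$.
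\end{proof}

\section{A Converse to the Borsuk-Ulam Theorem}\label{sec:converse}

Classically, one changes the degree of an equivariant map by modifying it on a small ball and the translates of that ball; this degree shifting is also used in \cite{ch19}. We replace the ball by a hereditary subalgebra. Let $e_1=(1,0,\ldots,0)\in\S_+$. If $\chi$ is a character of $\sph\rho$ and $\beta:\ker\chi\to\sph\omega$ is a homomorphism, write $\beta^+$ for its unital extension and $\deg\beta=\deg\beta^+$.

\begin{lem}\label{lem:shift}
Let $\Phi:\sph\rho\to\sph\omega$ be equivariant. Suppose $\ev_{e_1}\circ\,\Phi$ takes values in $C^*(X)$, where $X=W_1^c$ and $c$ is prime to $k$; this always holds for $c=1$. Let $\chi$ be the character obtained by further evaluating at $X=1$. Then there are an open ball $O$ in the interior of $\S_+$ and a nonzero positive $f\in C(\T)$ such that, for
\[
I=C_0(O)\otimes\overline{f(X)A_\omega f(X)}\subset J_\omega,
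\]
every homomorphism $\beta:\ker\chi\to I$ satisfies $\deg\Phi+k\deg\beta\in\Deg_R(\rho,\omega)$.
\end{lem}
\begin{proof}
For small $\varepsilon>0$, let $h(t)$ be the normalization of $(t_1,(t_2-\varepsilon)_+,\ldots,(t_n-\varepsilon)_+)$. Composition with $h$ is an equivariant endomorphism of the algebra (\ref{eq:polar}), homotopic to the identity. We may therefore assume $\Phi(a)(t)=\Phi(a)(e_1)$ for $t$ in a neighborhood $N$ of $e_1$.

Choose a homotopy $g_s:\T\to\T$, commuting with multiplication by $k$th roots of unity, such that $g_0$ is the identity and $g_1=1$ on a short arc about $1$. Choose a continuous function $b:\S_+\to[0,1]$, supported in the interior of $N$ and equal to $1$ on a ball $O$ as in the statement. At each $t\in N$, compose $\Phi(\cdot)(t)$ with $X\mapsto g_{b(t)}(X)$. This is an equivariant deformation of $\Phi$. If $f$ is supported in the arc, we now have $\Phi(a)x=x\Phi(a)=\chi(a)x$ for all $x\in I$.

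The algebras $R^m(I)$, $m\in\Z/k\Z$, are mutually orthogonal, and $\Phi$ acts on $R^m(I)$ by the character $\chi_m=\chi\circ R^{-m}$. Put $\beta_m=R^m\circ\beta^+\circ R^{-m}$. Since $\beta_m-\chi_m$ takes values in $R^m(I)$,
\[
\Phi'=\Phi+\sum_m(\beta_m-\chi_m)
\]
is an equivariant homomorphism, and $\Phi'(Z_\rho)=\Phi(Z_\rho)\prod_m\chi_m(Z_\rho)^*\beta_m(Z_\rho)$. Each of the $k$ factors in the product has class $\deg\beta$.
\end{proof}

A single irrational entry provides room for $\JS$. The next proof combines the approximately central monomials of \cite{bl92} with the usual intertwining argument for tensorial absorption (see \cite{to07}).

\begin{lem}\label{lem:absorb}
Suppose $\omega_{12}$ is not a root of unity, and let $B$ be the $R$-fixed subalgebra of $C^*(W_1,W_2)$. Then $A_\omega\cong A_\omega\otimes\JS$. Moreover, there are a homomorphism $\zeta:\JS\to B$ and a path of endomorphisms $\theta_s$ of $A_\omega$, $0\leq s\leq 1$, with the following properties: $\theta_0=\mathrm{id}$, each $\theta_s$ with $s<1$ is conjugation by a unitary in $B$, and $\theta_1(A_\omega)$ commutes with $\zeta(\JS)$.
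\end{lem}
\begin{proof}
Fix $\varepsilon>0$. The closure of $\{(\omega_{j2}^{b})_j:b\in k\Z\}$ is a compact subgroup of $\T^n$. Its first coordinate projection is onto $\T$, hence open, so the image of the $\varepsilon$-neighborhood of the identity contains an arc. By recurrence, choose $a\in k\Z$ with $|\omega_{1j}^a-1|<\varepsilon$ for all $j$, and so large that the $a$th powers of this arc cover $\T$. There is then $b\in k\Z$ with $|\omega_{j2}^b-1|<\varepsilon$ for all $j$ and $|\omega_{12}^{ab}-\omega_{12}|<\varepsilon$.

As $\varepsilon\to0$, the pairs $(W_1^a,W_2^b)$ give a copy of an irrational rotation algebra in $B_\infty\cap A_\omega'$. That algebra is $\JS$-stable \cite{bl92,to08}, so there is a homomorphism $\iota:\JS\to B_\infty\cap A_\omega'$. By \cite[Theorem 2.2]{to07}, $A_\omega$ is $\JS$-stable.

Lift $\iota$ to unital completely positive maps $\iota_m:\JS\to B$, and choose increasing finite sets $F_p$ with dense union in $\JS$. The flip on $\JS\otimes\JS$ is approximately inner, so for each $p$ there is a product of exponentials $v\in\JS\otimes\JS$ with $\|v(1\otimes x)v^*-x\otimes1\|<2^{-p}$ for $x\in F_p$. Call a pair $(m,m')$ \textit{good for $p$} if there is a path of unitaries in $B$ from $1$ to some $w$, commuting with all $W_j$ to within $2^{-p}$, such that
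\[
\|w\,\iota_{m'}(x)\,w^*-\iota_m(x)\|<2^{-p},\qquad x\in F_p.
\]
For each sufficiently large $m$, all sufficiently large $m'$ give a good pair. Otherwise, we could choose a sequence of bad pairs along which $m\to\infty$ and the maps $\iota_m$ and $\iota_{m'}$ commute asymptotically. These define a homomorphism $\JS\otimes\JS\to B_\infty\cap A_\omega'$, and lifting the exponents of $v$ shows that the pairs are eventually good.

Choose $m_1<m_2<\cdots$ with $(m_p,m_{p+1})$ good for $p$, and let $w_p$ be the corresponding unitaries. Join $1,w_1,w_1w_2,\ldots$ by the given paths, parametrize the whole path by $[0,1)$, and let $\theta_s$ be conjugation by it. The errors are summable, so $\theta_s$ has a point-norm limit $\theta_1$, and $\zeta=\lim_p\Ad(w_1\cdots w_p)\circ\iota_{m_{p+1}}$ exists. Since $(\iota_m)$ is asymptotically multiplicative and asymptotically central, $\zeta$ is a homomorphism whose range commutes with that of $\theta_1$.
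\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr}(1)]
Renumber the generators so that $\omega_{12}$ is not a root of unity. Given an equivariant $\Phi$, take $\chi$, $f$, and $I$ from Lemma \ref{lem:shift} with $c=1$. The conjugates $f(\omega_{12}^mW_1)$ of $f(W_1)$ have no common zero, so $I$ is a full hereditary subalgebra of $C_0(O)\otimes A_\omega$. Hence $K_1(I)\cong K_1(J_\omega)$, and this group maps onto $K_1(\sph\omega)$ by Lemma \ref{lem:basic}(1).

By Lemma \ref{lem:absorb} and \cite[Corollary 3.1]{to07}, we may identify $I$ with $(I\otimes\JS)\otimes\JS$. In a unital $\JS$-stable algebra, every $K_1$ class contains a unitary of the algebra itself \cite{ji97}. Apply this to $I^+\otimes\JS$, where $I^+$ is the unitization, and divide the unitary by its image in $\JS$. We find that every class in $K_1(I\otimes\JS)$ is the image of the generator under a homomorphism $C_0(0,1)\to I\otimes\JS$. Tensor this homomorphism with $\JS$ and compose with the map of Corollary \ref{cor:loop}. This produces maps $\beta:\ker\chi\to I$ of every degree. Lemma \ref{lem:shift} and Theorem \ref{thm:passer} finish the proof.
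\end{proof}

To obtain a first equivariant homomorphism, we change one irrational entry at a time. The construction uses a two-sided deformation of a unitary group, as in \cite{ri93,co02}, but with different parameters on the two sides.

\begin{prop}\label{prop:entry}
Suppose $\rho$ and $\omega$ agree outside positions $(1,2)$ and $(2,1)$, $\omega_{12}$ is not a root of unity, and $\alpha_1=\alpha_2$. Then there is an equivariant homomorphism $\sph\rho\to\sph\omega$.
\end{prop}
\begin{proof}
\textit{Step 1: an auxiliary algebra.} Let $G=U(2)\times\T^{n-2}\subset U(n)$, with matrix entries $g_{ij}$. Let $V_j$ be the generators of $A_{\overline\omega}$, and let $E\subset C(G)\otimes A_{\overline\omega}\otimes A_\rho$ be generated by
\[
x_{ij}=g_{ij}\otimes V_i\otimes U_j.
\]
This is a deformation of $C(G)$ for left and right multiplication by the diagonal torus $T$, so it is admissible. The trace $\sigma=\int_G(\tau\otimes\tau)\circ\ev_g\,dg$ is faithful. Since $G$ is connected, $\sigma$ agrees on $K_0(E)$ with $(\tau\otimes\tau)\circ\ev_1$.

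We check that $\sigma$ is integer-valued on $K_0(E)$. Let $\delta$ be the determinant of the $U(2)$ block. As a space, $G$ is $SU(2)\times\T^{n-1}$, with coordinates $(\delta,g_{33},\ldots,g_{nn})$ on the second factor, and $T$ is the product of a circle with $\T^{n-1}$. So $K^0(G)$ is the sum of the image of $K^0(\T^{n-1})$ and the kernel of restriction to $T$. By Theorem \ref{thm:nat}, $K_0(E)$ decomposes in the same way. The trace vanishes on the second summand, because $\ev_1$ factors through restriction to $T$. The first summand comes from the algebra generated by $\delta\otimes V_1V_2\otimes U_1U_2$ and $x_{33},\ldots,x_{nn}$. These unitaries commute by the assumption on $\rho$ and $\omega$, and they generate $C(\T^{n-1})$, on whose $K_0$-group every tracial state is integer-valued. Corollary \ref{cor:class}(1) thus gives an embedding $\kappa:E\to\JS$ with $\tau\circ\kappa=\sigma$.

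For $i=1,2$, let $P_i=C^*(x_{i1},x_{i2},x_{33},\ldots,x_{nn})$. This is a deformation of $C(\S^3\times\T^{n-2})$, so it is admissible. The algebra $\ev_1(P_i)$ is a copy of $C(\T^{n-1})$, generated by $V_i\otimes U_i$ and the $V_j\otimes U_j$ with $j\geq3$. Sending these generators to $1$ defines a character $\chi_i$ of $P_i$, which agrees with $\sigma$ on $K_0(P_i)$. By Lemma \ref{lem:null} and Proposition \ref{prop:paths}, $\kappa|_{P_i}$ is homotopic to $\chi_i$.

\medskip\noindent\textit{Step 2: a path of frames.} A \textit{frame} is a tuple $(y_1,y_2;v_3,\ldots,v_n)$ with the following properties. The $y_l$ are normal elements of $C^*(W_1,W_2)\otimes\JS$ with $(R\otimes\mathrm{id})(y_l)=\alpha_1y_l$ and $y_1y_1^*+y_2y_2^*=1$. The $v_j$ are commuting unitaries in $\JS$. Finally, the list $y_1,y_2,W_3\otimes v_3,\ldots,W_n\otimes v_n$ obeys the commutation relations given by $\rho$.

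For $0\leq\xi\leq\pi/2$, there is a frame
\[
y_l=\cos\xi\;W_1\otimes\kappa(x_{1l})+\sin\xi\;W_2\otimes\kappa(x_{2l}),\qquad v_j=\kappa(x_{jj}).
\]
Indeed, the unitaries $X_i=W_i\otimes V_i$ commute. Before $\kappa$ is applied, the list consists of $(\cos\xi\,X_1g_{1l}+\sin\xi\,X_2g_{2l})\otimes U_l$ for $l=1,2$, and $X_jg_{jj}\otimes U_j$ for $j\geq3$. All the coefficients lie in one commutative $C^*$-algebra, and the first two form a unit vector.

At its two ends, this path has the form $y_l=W_i\otimes\phi(x_{il})$, $v_j=\phi(x_{jj})$, where $\phi=\kappa|_{P_i}$. That formula gives a frame for every $\phi\in\Hom(P_i,\JS)$. Attaching the homotopies of Step 1, we obtain a path of frames $(y_l(s);v_j(s))$, $0\leq s\leq1$, from $(W_1,0;1,\ldots,1)$ to $(0,W_2;1,\ldots,1)$.

The tuples $v(s)$ form a based loop in $\Hom(C(\T^{n-2}),\JS)$, which we may assume is null-homotopic. To arrange this, use $\JS\otimes\JS\cong\JS$ to replace $y_l(s)$ by $y_l(s)\otimes1$ and $v_j(s)$ by $v_j(s)\otimes v_j(1-s)$. The new loop is homotopic to $v\otimes1$ followed by the reverse of $1\otimes v$. These loops cancel, since the two factor embeddings $\JS\to\JS\otimes\JS$ are homotopic by Proposition \ref{prop:paths}.

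Reparametrize so that the frame is constant on $[0,\frac14]$ and on $[\frac34,1]$. Choose a null-homotopy $v(r,s)$, $0\leq r\leq1$, which equals $v(s)$ if $r\geq\frac12$, and equals $(1,\ldots,1)$ if $r\leq\frac14$ or $s\notin(\frac14,\frac34)$.

\medskip\noindent\textit{Step 3: the homomorphism.} For $t\in\S_+$, write $(t_1,t_2)=r(\cos\frac{\pi s}2,\sin\frac{\pi s}2)$ and put $N(r)=((2r-1)_+^2+1-r^2)^{1/2}$. The formulas
\[
\Psi_t(z_l)=\frac{(2r-1)_+}{N(r)}\,y_l(s)\quad(l=1,2),\qquad \Psi_t(z_j)=\frac{t_j}{N(r)}\,W_j\otimes v_j(r,s)\quad(j\geq3)
\]
define a continuous family of homomorphisms $\Psi_t:\sph\rho\to A_\omega\otimes\JS$, equivariant for $R$ and $R\otimes\mathrm{id}$. The range of $\Psi_t$ lies in $C^*(W_j:t_j\neq0)\otimes\JS$. For some $\varepsilon>0$, it lies in $A_\omega\otimes1$ whenever $t_1t_2\leq\varepsilon$.

With the maps of Lemma \ref{lem:absorb}, define $\Theta:A_\omega\otimes\JS\to A_\omega$ by $\Theta(a\otimes x)=\theta_1(a)\zeta(x)$, and set
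\[
\Phi(a)(t)=\begin{cases}\theta_{t_1t_2/\varepsilon}(\Psi_t(a)),&t_1t_2\leq\varepsilon,\\ \Theta(\Psi_t(a)),&t_1t_2\geq\varepsilon.\end{cases}
\]
This is continuous in $t$, and it is equivariant because $R$ fixes $B$. The boundary condition in (\ref{eq:polar}) holds when $t_1t_2=0$, since $\theta_0=\mathrm{id}$. It holds when $t_1t_2>0$, since then $C^*(W_j:t_j\neq0)$ contains $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr}(2) and (3)]
For (2), it suffices by (1) to find one equivariant homomorphism. If all $\alpha_j$ are equal, apply Proposition \ref{prop:entry} once for each entry in which $\rho$ and $\omega$ differ, and compose.

In general, let $\ell$ be a common multiple of $k$ and the orders of those entries of $\omega$ which are roots of unity. Choose positive integers with $\alpha_1^{a_j}=\alpha_j$ and $a_jb_j\equiv1$ modulo $\ell$. Put $\omega'_{ij}=\omega_{ij}^{b_ib_j}$. Choose $\rho'$ with $(\rho'_{ij})^{a_ia_j}=\rho_{ij}$, taking $\rho'_{ij}=\omega'_{ij}$ whenever $\omega_{ij}$ is a root of unity. Give the primed spheres the rotation $z_j\mapsto\alpha_1z_j$. In the chain
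\[
\sph\rho\to\sph{\rho'}\to\sph{\omega'}\to\sph\omega,
\]
use the monomial maps with exponents $a_j$ and $b_j$ for the outer arrows, and the case just proved for the middle arrow. All three maps are equivariant.

One direction of (3) follows from (2). For the other, suppose $\omega_{12}$ is a root of unity, and let $\rho$ be totally irrational. An equivariant homomorphism, followed by the quotient map, gives an equivariant $\Psi:\sph\rho\to C(\S^3_{\omega_{12}})$. All irreducible representations of this codomain are finite-dimensional. By (\ref{eq:polar}), each finite-dimensional representation of $\sph\rho$ is a sum of characters, each nonzero on a single generator. Hence the elements $\Psi(z_jz_j^*)$ are projections. The codomain has no nontrivial projections \cite[Section 3]{pa16}, so some $\Psi(z_j)$ is unitary. A suitable power of it defines an equivariant homomorphism $C(\S^1)\to C(\S^3_{\omega_{12}})$, contrary to \cite[Corollary 4.13]{pa16}.
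\end{proof}

\noindent\textit{Remark.} The proof of Theorem \ref{thm:irr}(1) shifts degrees by multiples of $k$ without using primitivity of the rotation on the domain. Suppose $\omega$ is totally irrational and the domain carries the rotation $z_j\mapsto\alpha_j^{b_j}z_j$, for arbitrary positive integers $b_j$. A monomial map followed by a map of degree one from Theorem \ref{thm:irr} is equivariant and has degree $b_1\cdots b_n$. So all degrees in $b_1\cdots b_n+k\Z$ occur, and by \cite[Theorem 3.18]{ch19} there are no others. For these codomains, this supplies the examples called for in \cite[Remark 3.20]{ch19}.

\section{Rational Spheres}\label{sec:rational}

Let $\omega$ be rational and $D=D(\omega)$. We recall the standard structure of $A_\omega$. Fix an irreducible representation $W_j\mapsto V_j\in M_D$. The others are $W_j\mapsto x_jV_j$ for $x\in\T^n$. Two points of $\T^n$ give equivalent representations exactly when they lie in the same coset of a subgroup $\Gamma$ of order $D^2$, and $A_\omega$ is the section algebra of a locally trivial $M_D$-bundle over $\T^n/\Gamma$. For $n=2$, $D$ is the order of $\omega_{12}$ and $\Gamma$ consists of the pairs of $D$th roots of unity.

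There is an injective homomorphism
\[
\Pi:\sph\omega\to C(\S^{2n-1},M_D),\qquad z_j\mapsto z_j\otimes V_j,
\]
and it multiplies $K_1$ by $D$, by Lemma \ref{lem:basic}(3). The spectrum of $J_\omega$ is the manifold $\{z\in\S^{2n-1}:z_1\cdots z_n\neq0\}/\Gamma$. A small open ball in it determines an ideal isomorphic to $C_0(\R^{2n-1},M_D)$, which we call a \textit{ball ideal}.

\begin{lem}\label{lem:ball}
The image in $K_1(\sph\omega)$ of the $K_1$-group of a ball ideal is $D\Z$.
\end{lem}
\begin{proof}
The map $\Pi$ sends a generator to a sum of $D^2$ generators, supported on the disjoint lifts of the ball. They have the same sign, since $\Gamma$ preserves orientation. As $\Pi$ multiplies $K_1$ by $D$, the original class is $\pm D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rat}]
Since $d\neq0$, Lemma \ref{lem:basic}(1) shows that $\Pi\circ\Phi$ does not vanish on $J_\rho$. Therefore $A_\rho$ has an irreducible representation of dimension at most $D$. Taking determinants in the commutation relations shows that $\rho$ is rational, and then $D(\rho)\leq D$.

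By Lemma \ref{lem:ball}, the unital extension of a corner embedding of $C_0(\R^{2n-1})$ into a ball ideal is a homomorphism $C(\S^{2n-1})\to\sph\rho$ of degree $\pm D(\rho)$. After composing with it, we need only show that $D$ divides $d$ when $\rho=\mathbf 1$.

Put $m=2n-1$, and let $F$ be the direct limit over $N$ of the spaces of homomorphisms $C_0(\R^m)\to M_N$. By Segal's theorem (\cite{se77}; see also \cite{da90}), $F$ is connected and its homotopy groups are the reduced connective $K$-homology groups of $\S^m$. In particular, $\pi_m(F)\cong\Z$. Taking the spectrum with multiplicities gives a map from $F$ to the infinite symmetric product $\SP^\infty(\S^m)$, which is a $K(\Z,m)$ by the Dold-Thom theorem \cite[Section 4.K]{ha02}. A map $\S^m\to F$ thus has two degrees: its effect on $K_1$, and the class of its spectrum in $H^m(\S^m;\Z)$. Both are additive on $\pi_m(F)$, and both equal $1$ for the identity of $C(\S^m)$. Hence they coincide.

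The homomorphism $\Pi\circ\Phi$ defines a map $\S^m\to F$ of degree $dD$, and its spectrum factors through $\S^m/\Gamma$. In a $\Gamma$-equivariant triangulation of $\S^m$, the top simplices are permuted freely and their orientations are preserved. The image of the fundamental cycle in $\S^m/\Gamma$ is therefore divisible by $|\Gamma|=D^2$. It follows that $D^2$ divides $dD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comm}]
Suppose first that $\omega_{12}$ has order $q$, that a prime $\ell$ divides both $q$ and $k$, and that an equivariant homomorphism exists. Pass to the quotient $C(\S^3_{\omega_{12}})$ and apply $\Pi$. Taking spectra gives a $\Gamma$-invariant map $\spec:\S^3\to\SP^q(\S^{2n-1})$. It is equivariant for the rotation $R^{k/\ell}$, which acts on $\S^3$ as an element of $\Gamma$. Each value of $\spec$ thus consists of $q/\ell$ full orbits. We obtain a continuous map $\S^3/\Gamma\to\SP^{q/\ell}(L)$, where $L=\S^{2n-1}/(\Z/\ell\Z)$ is the lens space.

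On the circle $z_2=0$, the homomorphism is dual to an equivariant map $\gamma:\T\to\S^{2n-1}$. Normalizing $V_1^q=1$, we have $\spec(w,0)=\{\gamma(\lambda w):\lambda^q=1\}$. The arc from $w=1$ to $w=e^{2\pi i/q}$ is a loop in $\S^3/\Gamma$. Along it, the $q/\ell$ points in $L$ together traverse once the loop $\T/(\Z/\ell\Z)\to L$ induced by $\gamma$. That loop is nonzero in $H_1(L)=\pi_1(\SP^\infty(L))$. This is impossible, since $\S^3/\Gamma\cong\S^3$ is simply connected.

In the remaining case, choose a positive $a\equiv1$ modulo $k$ which is divisible by the order of every root of unity among the entries of $\omega$. The monomial map with all exponents $a$ is equivariant, and its domain has parameters $\omega_{ij}^{a^2}$. Each of these is either $1$ or not a root of unity. If $\omega$ is not rational, Theorem \ref{thm:irr}(2) maps $C(\S^{2n-1})$ equivariantly into this domain, and Theorem \ref{thm:irr}(1) applies to the composite.

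If $\omega$ is rational, the monomial map is already defined on $C(\S^{2n-1})$. Apply Lemma \ref{lem:shift} with $c=a$. Since $W_1^a$ is central, $I$ is an ideal of $J_\omega$, so it contains a ball ideal. By Lemma \ref{lem:ball}, there are maps from $\ker\chi\cong C_0(\R^{2n-1})$ to $I$ with any degree in $D\Z$. Together with Theorems \ref{thm:passer} and \ref{thm:rat}, this gives
\[
a^n+kD\Z\subseteq\Deg_R(\mathbf 1,\omega)\subseteq(1+k\Z)\cap D\Z.
\]
The last set is nonempty, so $k$ is prime to $D$ and that set is a single class modulo $kD$.
\end{proof}

\noindent\textit{Remark.} Take $k=2$, and suppose no entry of $\omega$ has finite even order. Then $\sph\omega$ contains $2n$ commuting, odd, self-adjoint elements whose squares add to $1$. By \cite[Corollary 4.6]{pa16}, fewer will not do. The strong local-triviality dimension \cite{ga18,ch24} of the antipodal action is therefore exactly $2n-1$.

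\section{Spheres of Dimension Three}\label{sec:three}

Now let $n=2$, so that $\rho$ and $\omega$ are scalars. Parametrize $\S_+$ by $t=(\cos\frac{\pi s}2,\sin\frac{\pi s}2)$. A homomorphism $\Phi:C(\S^3_\rho)\to C(\S^3_\omega)$ is then a path $\Phi_s$ in $\Hom(C(\S^3_\rho),A_\omega)$ such that $\Phi_0$ has range in $C^*(W_1)$ and $\Phi_1$ has range in $C^*(W_2)$. We describe a homomorphism on $C(\S^3_\rho)$ by the images of $(z_1,z_2)$. Call a path of homomorphisms \textit{regular} if these two images are H\"older continuous in $s$ with exponent greater than $1/3$. The generator of $K_1$ is
\[
Z_\rho=\left[\begin{array}{cc}z_1&z_2\\-\overline\rho z_2^*&z_1^*\end{array}\right].
\]
The trace identity in the next proof is a form of the vanishing of the lowest component of the Chern character of $Z_\rho$, which is the defining condition in \cite{co02}.

\begin{prop}\label{prop:det}
Let $\Phi:C(\S^3_\rho)\to C(\S^3_\omega)$ be a homomorphism of degree $d$. If $\omega$ is a root of unity, or if $\Phi$ is regular, then $\omega^d\in\{1,\rho,\overline\rho\}$.
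\end{prop}
\begin{proof}
For a path $u$ of unitary matrices over an algebra with a tracial state $\tau$, put
\[
\Delta(u)=\frac1{2\pi i}\sum_j\tau\big(\log(u(s_j)^*u(s_{j+1}))\big),
\]
using any sufficiently fine partition of $[0,1]$. By \cite{ha84}, $\Delta$ is well defined and additive under pointwise products, and $\Delta(e^{2\pi ih})=\tau(h(1))-\tau(h(0))$.

First we show that $\Delta(\phi_s(Z_\rho))=0$ for every regular path $\phi_s$ of homomorphisms on $C(\S^3_\rho)$. If $\phi=(a,b)$ and $\phi'=(a',b')$ are two homomorphisms, then
\[
\tau\big(\phi(Z_\rho)^*\phi'(Z_\rho)\big)=2\,\mathrm{Re}\,\tau(a^*a'+b^*b')
\]
is real. If the unitary on the left is $e^{ih}$ with $h$ small, it follows that $\tau(\sin h)=0$, and so $|\tau(h)|\leq\|h\|^3$. For a path with H\"older exponent $\eta>1/3$ and a partition into $N$ equal intervals, the sum defining $\Delta$ is $O(N^{1-3\eta})$. It is therefore zero.

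We can now compute $\det\pi(Z_\rho)$ for an irreducible finite-dimensional representation $\pi$. If $\pi$ factors through an endpoint of $[0,1]$, the determinant is $1$ or $\overline\rho$. Otherwise $\pi=\pi'\circ\ev_s$ for a representation $\pi'$ of $A_\rho$. The path $s\mapsto\pi'\circ\ev_s$ is regular, so the determinant is constant along it, and it equals $1$ at $s=0$. Thus the determinant is $1$ or $\overline\rho$ for every character, and it is a power of $\rho$ for every finite-dimensional representation.

Next, let $u$ be a unitary matrix over $C(\S^3_\omega)$. For $j=0,1$, $\det u(j)$ is a function on a circle. Its winding number is zero, because this is true for the generator $Z_\omega$. Write it as $e^{2\pi if_j}$ with $f_j$ real and continuous, and define
\[
c(u)=\exp 2\pi i\Big(\int_\T f_1-\int_\T f_0-\Delta(u)\Big),
\]
with normalized Lebesgue measure. The function $c$ is multiplicative and trivial on exponentials, so it is a character of $K_1(C(\S^3_\omega))$. The identity homomorphism is regular, so $c(Z_\omega)=\overline\omega$.

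Take $u=\Phi(Z_\rho)$, so that $c(u)=\overline\omega^{\,d}$. Each $\det u(j)$ is continuous with values in $\{1,\overline\rho\}$, hence constant. It remains to see that $\Delta(u)=0$. This was shown above for regular $\Phi$. If $\omega$ is a root of unity, the trace on $A_\omega$ is an average of the normalized traces of its irreducible representations $\pi$. For each $\pi$, the continuous function $s\mapsto\det\pi(u(s))$ takes values in the countable set of powers of $\rho$, so it is constant. Again $\Delta(u)=0$.
\end{proof}

\begin{cor}\label{cor:holder}
If $\omega$ is not a root of unity, every regular endomorphism of $C(\S^3_\omega)$ has degree $0$ or $\pm1$. If it is also equivariant, its degree is $\pm1$ when $k=2$ and is $1$ when $k\geq3$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:three}]
If $\omega$ is not a root of unity, apply Theorem \ref{thm:irr}. Let $\omega$ have order $q$. The stated conditions are necessary by Theorem \ref{thm:passer}, Theorem \ref{thm:rat}, and Proposition \ref{prop:det}. Conversely, suppose $\rho$ has order $p\leq q$ and $d\in1+k\Z$. We realize $d$ in each of the three cases.

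\medskip\noindent\textit{Case 1: $\omega^d=\rho$.} Use the monomial map $(t_1W_1^d,t_2W_2)$.

\medskip\noindent\textit{Case 2: $\omega^d=\overline\rho$.} By Case 1, it suffices to find an equivariant map $C(\S^3_\rho)\to C(\S^3_{\overline\rho})$ of degree one. Put $\ell=kp$. Choose $a>0$ prime to $\ell$ with $\alpha_2^a=\alpha_1$. The integer $a'=a+\ell$ is prime to $a\ell$, so $a'b'+a\ell m=1$ for some integers $b'$ and $m$. Put $b=b'+\ell m$.

Let $M_{a,b}$ denote the monomial map which exchanges the two coordinates and has exponents $(a,b)$. The products $ab$, $ab'$, and $a'b'$ are all congruent to $1$ modulo $\ell$, so $M_{a,b}$, $M_{a,b'}$, and $M_{a',b'}$ are equivariant maps $C(\S^3_\rho)\to C(\S^3_{\overline\rho})$. As paths, the first two agree at $s=1$ and the last two agree at $s=0$. Concatenate the first, the reverse of the second, and the third. If $u_1,u_2,u_3$ are the three images of $Z_\rho$, its image under the concatenation is homotopic, with fixed endpoints, to the pointwise product $u_1u_2^*u_3$. The degree is therefore $ab-ab'+a'b'=1$.

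\medskip\noindent\textit{Case 3: $\omega^d=1$.} Here $q$ divides $d$, so $q$ is prime to $k$. Let $\chi$ be the character $(1,0)$, and let $H=\Hom(C(\S^3_\rho),M_q)$. For $x\in\T$, let $S_x$ be the $p\times p$ cyclic shift with corner entry $x$, and let $C=\diag(1,\rho,\ldots,\rho^{p-1})$. Then $CS_x=\rho S_xC$ and $S_x^p=x$. Define a continuous map
\[
\lambda:\S^3\to H,\qquad \lambda(t_1x,t_2y)=(t_1S_x,\ t_2yC)\oplus\chi^{\oplus(q-p)}.
\]
We need two facts about $\lambda$.

First, on $J_\rho$ it is given by a connected $p$-fold covering of the spectrum of $J_\rho$, since the central unitaries $(U_1^p,U_2^p)$ take the values $(x,y^p)$. So $\lambda$ sends the generator of a ball ideal to $\pm p\in K_1(C(\S^3,M_q))$. By Lemma \ref{lem:ball}, $\lambda$ induces an isomorphism on $K_1$.

Second, embed $U(q)$ in $H$ by $v\mapsto(v,0)$. The restriction of $\lambda$ to the circle $t_2=0$ generates $\pi_1(U(q))$, and this circle contracts in $\S^3$. Hence every loop in $U(q)$ contracts in $H$. Moreover, $U(q)$ is connected and contains $\chi$, so $\lambda$ is homotopic to a map based at $\chi$. Composing with self-maps of $\S^3$, we obtain homomorphisms $\ker\chi\to C_0(\R^3,M_q)$ which induce any prescribed map on $K_1$.

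We now construct one equivariant homomorphism. Choose $a$ with $\alpha_2^a=\alpha_1$. The unitaries $Y=W_2^d$ and $Q=W_1^dY^{-a}$ are central, $R(Y)=\alpha_2Y$, and $R(Q)=Q$. Since $q$ is prime to $k$, the rotation acts freely on the spectrum of $A_\omega$. Thus the fixed point algebra $A_\omega^R$ is the section algebra of an $M_q$-bundle over a $2$-torus, and $Q$ is a nontrivial character of that torus.

Let $g:\T\to\T$ be homotopic to the identity and equal to $1$ outside a proper closed arc. The preimage of this arc under $Q$ is a finite union of annuli, over which the bundle is trivial. Let $h_s$ be a based null-homotopy in $H$ of the loop $w\mapsto(w1_q,0)$. Use $h_s\circ g\circ Q$ on the annuli and $\chi$ elsewhere. Together with the homotopy from $Q$ to $g(Q)$, this gives a path $\phi_s$ in $\Hom(C(\S^3_\rho),A_\omega^R)$ from $(Q,0)$ to $(1,0)$. Then
\[
\Phi_s=\big(Y^a\phi_s(z_1),\ Y\phi_s(z_2)\big)
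\]
is a path of equivariant homomorphisms from $(W_1^d,0)$ to $(Y^a,0)$. It defines an equivariant $\Phi:C(\S^3_\rho)\to C(\S^3_\omega)$.

The determinant of $\Phi(Z_\rho)$ is $1$ at both endpoints, so the proof of Proposition \ref{prop:det} shows that $q$ divides $\deg\Phi$. By Theorem \ref{thm:passer}, $\deg\Phi\equiv d$ modulo $kq$. Apply Lemma \ref{lem:shift} with $c=q$. The algebra $I$ contains a ball ideal, so by Lemma \ref{lem:ball} the maps constructed from $\lambda$ give homomorphisms $\ker\chi\to I$ with any degree in $q\Z$. Hence $d\in\Deg_R(\rho,\omega)$.
\end{proof}

Theorem \ref{thm:three} shows that the conditions of Theorem \ref{thm:rat} are not sufficient in general, even when an equivariant homomorphism exists. We do not know the full list of conditions in higher dimensions.

\begin{ques}
What is $\Deg_R(\rho,\omega)$ when $n\geq3$ and both spheres are rational and noncommutative?
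\end{ques}

\begin{thebibliography}{99}

\bibitem{bl92} B. Blackadar, A. Kumjian, and M. R\o rdam. Approximately central matrix units and the structure of noncommutative tori. {\em $K$-Theory}, 6:267--284, 1992.

\bibitem{ca23} J. R. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis, and S. White. Classifying $*$-homomorphisms I: Unital simple nuclear $C^*$-algebras. arXiv:2307.06480.

\bibitem{ch19} A. Chirvasitu and B. Passer. Invariants in noncommutative dynamics. {\em J. Funct. Anal.}, 277, 2019. arXiv:1804.01434.

\bibitem{ch24} A. Chirvasitu and B. Passer. Continuity and equivariant dimension. arXiv:2403.06767.

\bibitem{co02} A. Connes and M. Dubois-Violette. Noncommutative finite-dimensional manifolds. I. Spherical manifolds and related examples. {\em Comm. Math. Phys.}, 230:539--579, 2002.

\bibitem{da90} M. Dadarlat and A. N\'emethi. Shape theory and (connective) $K$-theory. {\em J. Operator Theory}, 23:207--291, 1990.

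\bibitem{ga18} E. Gardella, P. M. Hajac, M. Tobolski, and J. Wu. The local-triviality dimension of actions of compact quantum groups. arXiv:1801.00767.

\bibitem{ha84} P. de la Harpe and G. Skandalis. D\'eterminant associ\'e \`a une trace sur une alg\`ebre de Banach. {\em Ann. Inst. Fourier}, 34:241--260, 1984.

\bibitem{ha02} A. Hatcher. {\em Algebraic Topology}. Cambridge University Press, 2002.

\bibitem{ji97} X. Jiang. Nonstable $K$-theory for $\JS$-stable $C^*$-algebras. arXiv:math/9707228.

\bibitem{ji99} X. Jiang and H. Su. On a simple unital projectionless $C^*$-algebra. {\em Amer. J. Math.}, 121:359--413, 1999.

\bibitem{ku68} K. Kuratowski. {\em Topology}, volume II. Academic Press, 1968.

\bibitem{li14} H. Lin. Exponential rank and exponential length for $\JS$-stable simple $C^*$-algebras. arXiv:1301.0356.

\bibitem{ma11} H. Matui. Classification of homomorphisms into simple $\JS$-stable $C^*$-algebras. {\em J. Funct. Anal.}, 260, 2011. arXiv:1002.4790.

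\bibitem{na97} T. Natsume and C. L. Olsen. Toeplitz operators on noncommutative spheres and an index theorem. {\em Indiana Univ. Math. J.}, 46:1055--1112, 1997.

\bibitem{oz13} N. Ozawa. Dixmier approximation and symmetric amenability for $C^*$-algebras. {\em J. Math. Sci. Univ. Tokyo}, 20:349--374, 2013.

\bibitem{pa16} B. Passer. A noncommutative Borsuk-Ulam theorem for Natsume-Olsen spheres. {\em J. Operator Theory}, 75, 2016. arXiv:1503.01822.

\bibitem{pa17} B. Passer. Anticommutation in the presentations of theta-deformed spheres. arXiv:1605.00038.

\bibitem{pa18} B. Passer. Free actions on $C^*$-algebra suspensions and joins by finite cyclic groups. arXiv:1510.04100.

\bibitem{ri93} M. A. Rieffel. Compact quantum groups associated with toral subgroups. {\em Contemp. Math.}, 145:465--491, 1993.

\bibitem{ro04} M. R\o rdam. The stable and the real rank of $\JS$-absorbing $C^*$-algebras. {\em Internat. J. Math.}, 15:1065--1084, 2004.

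\bibitem{sa11} A. Sangha. $KK$-fibrations arising from Rieffel deformations. arXiv:1109.5968.

\bibitem{se77} G. Segal. $K$-homology theory and algebraic $K$-theory. In {\em $K$-theory and Operator Algebras}, Lecture Notes in Math. 575, pages 113--127. Springer, 1977.

\bibitem{th95} K. Thomsen. Traces, unitary characters and crossed products by $\Z$. {\em Publ. Res. Inst. Math. Sci.}, 31:1011--1029, 1995.

\bibitem{to07} A. S. Toms and W. Winter. Strongly self-absorbing $C^*$-algebras. {\em Trans. Amer. Math. Soc.}, 359:3999--4029, 2007.

\bibitem{to08} A. S. Toms and W. Winter. $\JS$-stable ASH algebras. {\em Canad. J. Math.}, 60:703--720, 2008.

\end{thebibliography}
\end{document}
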